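\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The weak expectation property and unit balls]{The weak expectation property and noncommutative unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every norm on $\bb R^d$ with $d\geq 4$, a unital C$^*$-algebra has the weak expectation property if and only if its minimal and maximal tensor products with the universal operator system of the unit ball coincide. For the maximum norm this is a theorem of Farenick, Kavruk, Paulsen and Todorov. The bound on $d$ is optimal.
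\end{abstract}
\maketitle

\section{Introduction}

This paper extends a characterisation of Lance's weak expectation property (WEP) \cite{L} from the cube to the unit ball of an arbitrary norm. To a convex body $K\subseteq\bb R^d$ one associates the universal operator system $NC(K)$ spanned by the unit and $d$ selfadjoint elements whose joint numerical range lies in $K$. For $K=[-1,1]^d$ this is the operator system $NC(d)$ of the noncommutative $d$-cube. Farenick, Kavruk, Paulsen and Todorov \cite[Theorem 4.3]{FKPT} proved that, if $K$ is a cube and $d\geq 3$, then a unital C$^*$-algebra $\cl A$ has WEP if and only if
\begin{equation}\label{eq_main}
NC(K)\omin\cl A=NC(K)\omax\cl A .
\end{equation}

We prove that the same is true of \emph{every} centrally symmetric convex body of dimension $d\geq 4$ (Theorem \ref{th_main}). No regularity of the boundary is assumed. The bound on $d$ cannot be lowered: for the double cone in $\bb R^3$, the identity \eqref{eq_main} holds for all $\cl A$ (Proposition \ref{p_cone}). In dimension three we obtain a sufficient condition, though not a full classification. It covers the cube, the octahedron and all strictly convex unit balls, so the theorem of \cite{FKPT} is recovered for all $d\geq 3$. Symmetry cannot be omitted in any dimension, since a simplex gives the nuclear C$^*$-algebra $\bb C^{d+1}$. It can, however, be replaced by smoothness (Corollary \ref{c_smooth}).

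Characterisations of this kind go back to Kirchberg \cite{Ki}, who used $C^*(\bb F_\infty)$ in the place of $NC(K)$. Kavruk \cite{Ka12} used an operator subsystem of $C^*(\bb Z_2*\bb Z_3)$, which is identified in \cite{FMMS} with $NC(K)$ for the triangular prism. These results, like that of \cite{FKPT}, rely on unitaries that generate a free product of groups. Recently Roydor \cite[Theorem C]{Ro} showed that every separable unital non-nuclear C$^*$-algebra with the lifting property can replace $C^*(\bb F_\infty)$ in Kirchberg's theorem. This does not settle the case of $NC(K)$, because \eqref{eq_main} need not pass to a C$^*$-algebra generated by $NC(K)$. For instance, the universal C$^*$-algebra of $NC(K)$ is non-nuclear for the double cone too \cite{Ka14}. Small operator systems that detect nuclearity are studied in \cite{Ha}. We know of no earlier result of the above type that covers all norms in some dimension $d\geq2$.

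The proof uses the ellipsoids circumscribed about the polar body $K^\circ$. They form a convex set of quadratic forms, and a suitable face of this set is a linear section of the positive semidefinite cone, however irregular $K$ may be. This reduces the problem to one about linear spaces of quadratic forms. We then examine such a space near a generic extreme point and reduce it to one of five models. In each model an explicit matrix identity produces a weak expectation.

Several ingredients are classical: John's theorem \cite{J}, Paulsen's $2\times2$ matrix technique \cite{Pa}, Clifford matrices, and the rescaling of a convex body at a boundary point, as in \cite{Be}. The example in dimension three uses the Fej\'er--Riesz theorem and Potapov's factorisation of inner polynomials.

\section{Operator System Preliminaries}

We use the notation of \cite{FKPT} and refer to \cite{KPTT11} for the tensor products $\omin$ and $\omax$. We abbreviate ``unital completely positive'' to ucp. An element $x$ of an operator system is \emph{strongly positive} if $x\geq\delta1$ for some $\delta>0$.

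A \emph{convex body} is a compact convex set $K\subseteq\bb R^d$ with $0$ in its interior. It is \emph{symmetric} if $K=-K$. Its polar is
\[
K^\circ=\{t\in\bb R^d:\langle t,x\rangle\leq 1\mbox{ for all }x\in K\}.
\]
We let $NC(K)$ be the space of complex affine functions on $K$ with the maximal operator system structure of \cite{PTT}. Thus $M_n(NC(K))_+$ is the closed cone generated by the tensors $p\otimes f$ with $p\in (M_n)_+$ and $f\geq0$ on $K$. Let $h_1,\dots,h_d$ be the coordinate functions and put $h(t)=\sum_jt_jh_j$.

Every positive map on $NC(K)$ is completely positive. Hence a selfadjoint linear map $\phi:NC(K)\to\cl B(\cl H)$ is completely positive if and only if
\[
\phi(h(t))\leq\phi(1)\qquad\mbox{for all }t\in K^\circ .
\]
The matrix states of $NC(K)$ form the maximal matrix convex set over $K$ in the sense of \cite{DDSS}.

We use the following facts from \cite{KPTT11}. Let $\cl S$ be an operator system and $\cl A$ a unital C$^*$-algebra. If $\phi:\cl S\to\cl B(\cl H)$ is completely positive and $\pi:\cl A\to\cl B(\cl H)$ is a unital representation commuting with it, then $\phi\cdot\pi:s\otimes a\mapsto\phi(s)\pi(a)$ is completely positive on $\cl S\omax\cl A$. Some map of this form, with $\phi$ unital, is a complete order embedding. A functional on $\cl S\omax\cl A$ is positive if and only if the associated map from $\cl S$ into the dual of $\cl A$ is completely positive.

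One implication of our main theorem is known.

\begin{proposition}\label{p_easy}
If $\cl A$ has WEP, then \eqref{eq_main} holds for every convex body $K$.
\end{proposition}

\begin{proof}
A finite dimensional maximal operator system has the lifting property \cite[Lemma 9.10]{Ka14}. By \cite{KPTT13}, the lifting property implies $(\min,{\rm er})$-nuclearity and WEP implies $({\rm el},\max)$-nuclearity. Therefore
$NC(K)\omin\cl A=NC(K)\otimes_{\rm er}\cl A=NC(K)\omax\cl A$.
\end{proof}

From now on we regard $\cl A$ as acting on the Hilbert space $\cl H_0$ of its universal representation. Then $\cl A$ has WEP if and only if there is a ucp map $\cl B(\cl H_0)\to\cl A''$ fixing $\cl A$. The next lemma rests on the familiar device of encoding several operators in a pair of matrices; compare \cite{Ha}.

\begin{lemma}\label{l_two}
Suppose that, for every unital representation $\pi:\cl A\to\cl B(\cl H)$ and all positive invertible $g_1,g_2\in\pi(\cl A)'$ of norm less than $1$, there is a ucp map $\cl B(\cl H_0)\to\{g_1,g_2\}'$ extending $\pi$. Then $\cl A$ has WEP.
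\end{lemma}

\begin{proof}
After affine rescaling, the hypothesis applies to all selfadjoint $g_1,g_2\in\pi(\cl A)'$. Let $y_1,\dots,y_m\in\cl A'$ be selfadjoint, and let $\pi(a)=1_m\otimes a$. Put $g_1=\diag(1,2,\dots,m)$. Let $g_2$ be the tridiagonal matrix with diagonal $y_1,\dots,y_m$ and with all entries next to the diagonal equal to $1$. Then $\{g_1,g_2\}'=1_m\otimes\{y_1,\dots,y_m\}'$. Hence there is a ucp map $\cl B(\cl H_0)\to\{y_1,\dots,y_m\}'$ fixing $\cl A$. A point-weak$^*$ cluster point of these maps, as the finite set $\{y_j\}$ increases, takes values in $\cl A''$.
\end{proof}

\section{Characterisations of WEP via Quadratic Forms}

In this section $E$ is a finite dimensional real vector space. A \emph{form} is a real quadratic form, and $\cl P(E)$ is the space of all forms on $E$. If $\cl V\subseteq\cl P(E)$ is a linear subspace, then $\cl V\otimes\cl B(\cl H)$ denotes the space of functions $t\mapsto\sum_iq_i(t)y_i$ with $q_i\in\cl V$ and $y_i\in\cl B(\cl H)$. For an operator-valued real linear map $B$ on $E$, we write $B^*yB$ for the function $t\mapsto B(t)^*yB(t)$.

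\begin{definition}\label{d_adm}
A subspace $\cl V\subseteq\cl P(E)$ is \emph{$\cl A$-admissible} if the following holds. Let $\pi:\cl A\to\cl B(\cl H)$ be a unital representation, and let $B:E\to M_{m,n}(\pi(\cl A)')$ be a real linear map with $B^*B\in\cl V\otimes\cl B(\cl H^n)$. Then there is a ucp map $\Phi:\cl B(\cl H_0)\to\cl B(\cl H^m)$ extending $1_m\otimes\pi$ such that
\[
B^*\Phi(x)B\in\cl V\otimes\cl B(\cl H^n)\qquad\mbox{for all }x\in\cl B(\cl H_0).
\]
We say that $\cl V$ \emph{detects WEP} if every unital C$^*$-algebra $\cl A$ for which $\cl V$ is $\cl A$-admissible has WEP.
\end{definition}

Both notions are invariant under linear changes of variable. For a subspace $N\subseteq E$, let $\cl V^N\subseteq\cl P(E/N)$ consist of the forms in $\cl V$ that factor through $E/N$.

\begin{lemma}\label{l_perm}
A subspace $\cl V\subseteq\cl P(E)$ detects WEP in each of the following cases:
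\begin{enumerate}
\item $\cl V^N$ detects WEP for some $N\subseteq E$;
\item there are $S_k\in GL(E)$ such that the spaces $\cl V\circ S_k$ converge in the Grassmannian to a space $\widetilde{\cl V}$ which contains a positive definite form and detects WEP.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cl V$ is $\cl A$-admissible.

(1) If $B$ factors through $E/N$, then so does $B^*\Phi(x)B$. Hence $\cl V^N$ is $\cl A$-admissible.

(2) We show that $\widetilde{\cl V}$ is $\cl A$-admissible. Choose linear maps $\lambda_k:\widetilde{\cl V}\to\cl V\circ S_k$ converging to the inclusion of $\widetilde{\cl V}$ in $\cl P(E)$, and a positive definite $q_0\in\widetilde{\cl V}$. Let $B$ be as in Definition \ref{d_adm}, with $R=B^*B\in\widetilde{\cl V}\otimes\cl B(\cl H^n)$. Put
\[
R_k=(\lambda_k\otimes\id)(R+\epsilon_kq_0\otimes1).
\]
Identify $E$ with $\bb R^d$. If $\epsilon_k$ decreases to $0$ slowly enough, then for large $k$ the symmetric coefficient matrix of $R_k-R$ is a positive element of $M_d(M_n(\pi(\cl A)'))$. Its square root gives a linear map $C_k:E\to M_{dn,n}(\pi(\cl A)')$ with $C_k^*C_k=R_k-R$, and $C_k\to0$.

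Admissibility of $\cl V\circ S_k$, applied to the column $\binom{B}{C_k}$, yields a ucp map $\Phi_k$. Any point-weak$^*$ cluster point of the compressions of the $\Phi_k$ to $\cl H^m$ has the required properties.
\end{proof}

We next describe the five models. When $E=\bb C\oplus W$, we write its elements as $(z,w)$ and regard $\cl P(W)$ as a subspace of $\cl P(E)$. A form is \emph{mixed} if it equals $\re(\bar z\beta(w))$ for a real linear map $\beta:W\to\bb C$. This map is then unique.

\begin{proposition}\label{p_models}
Each of the following spaces $\cl V$ detects WEP. In {\rm (a)--(c)}, $E=\bb C\oplus W$.
\begin{enumerate}
\item[(a)] $\cl V\subseteq\bb R|z|^2+\cl P(W)$ contains a positive definite form, and $\cl P(W)\not\subseteq\cl V$.
\item[(b)] $\cl V=\bb R|z|^2+\cl P(W)$ and $\dim W\geq2$.
\item[(c)] $\cl V=\bb R|z|^2+\cl V_1+\cl V_2$, where $\cl V_1$ consists of mixed forms, $\cl V_2\subseteq\cl P(W)$, and some real linear $\beta:W\to\bb C$ satisfies
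\[
\re(\bar z\beta)\in\cl V_1,\qquad\im(\bar z\beta)\notin\cl V_1,\qquad|\beta|^2\in\cl V_2.
\]
\item[(d)] $\cl V=\spn\{t_1^2,t_2^2,t_3^2\}\subseteq\cl P(\bb R^3)$.
\item[(e)] $\cl V=\{q\in\cl P(\bb R^3):q(e_1)=q(e_2)=q(e_3)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\cl V$ is $\cl A$-admissible, and let $\pi,g_1,g_2$ be as in Lemma \ref{l_two}. In each case we exhibit a map $B$ to which Definition \ref{d_adm} applies. We write $y=(y_{ij})=\Phi(x)$, where $x$ is selfadjoint. We then show that a fixed diagonal entry of $y$, or in (a) an average of such entries, commutes with $g_1$ and $g_2$. As a function of $x$ this entry is a ucp extension of $\pi$, so Lemma \ref{l_two} applies.

\smallskip
(a) Squares of linear functionals span $\cl P(W)$. So we may choose coordinates $w_1,\dots,w_r$ on $W$ such that $|z|^2+|w|^2\in\cl V$ and $w_1^2\notin\cl V$. On $\cl H^2$ put
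\[
G=\begin{pmatrix}g_1&0\\0&-g_2\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\Theta=|G|^{-1/2}J|G|^{1/2},\quad R=(1+G)^{1/2}.
\]
Then $\Theta$ and $R$ are invertible and $\Theta^*G\Theta=-G$. Let $\gamma_1,\dots,\gamma_r\in M_k$ be anticommuting selfadjoint unitaries. On $\bb C^k\otimes\cl H^2$, where we write $G$ and $\Theta$ for their ampliations, set
\[
C(w)=w_1\gamma_1\otimes R+\sum_{j\geq2}w_j\gamma_j\otimes1,\qquad
B(z,w)=\begin{pmatrix}z+C(w)\Theta\\ \bar z\Theta-C(w)\end{pmatrix}.
\]
Since $C(w)^2=|w|^2+w_1^2G$, we have
\[
B^*B=(|z|^2+|w|^2)(1+\Theta^*\Theta).
\]

Write $y$ as a $2\times2$ block matrix. The function $B^*yB$ has no $\bar z^2$ term and no mixed terms. Its $\bar z^2$ coefficient is $y_{12}\Theta$, so $y_{12}=0$. Its mixed part is then $\bar z(y_{11}C-Cy_{22})\Theta$ plus the adjoint, so
\begin{equation}\label{eq_int}
y_{11}C(w)=C(w)y_{22}\qquad(w\in W).
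\end{equation}
Using \eqref{eq_int} and its adjoint, we obtain
\[
B^*yB=(|z|^2+|w|^2)(y_{11}+\Theta^*y_{22}\Theta)+w_1^2(y_{11}G+\Theta^*y_{22}G\Theta).
\]
Because $w_1^2\notin\cl V$, it follows that
\begin{equation}\label{eq_bal}
y_{11}G=-\Theta^*y_{22}G\Theta.
\end{equation}

Let $c_i=({\rm tr}\otimes\id)(y_{ii})\in\cl B(\cl H^2)$, where tr is the normalised trace of $M_k$. Take $w=e_1$ in \eqref{eq_int}, multiply on the right by $\gamma_1\otimes1$ and apply ${\rm tr}\otimes\id$. This gives $c_1R=Rc_2$. The $c_i$ are selfadjoint, so $c_1R^2=Rc_2R=R^2c_1$. Thus $c_1$ commutes with $G$, and $c_1=c_2$. In particular $c_1=c'\oplus c''$, where $c'$ commutes with $g_1$ and $c''$ commutes with $g_2$. Applying ${\rm tr}\otimes\id$ to \eqref{eq_bal}, we find
\[
|G|^{1/2}\big(c'\oplus(-c'')\big)|G|^{1/2}=|G|^{1/2}\big(c''\oplus(-c')\big)|G|^{1/2}.
\]
Hence $c'=c''$, and this operator commutes with both $g_1$ and $g_2$.

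\smallskip
(b) Put $C(w)=w_1+w_2(g_1+ig_2)$ and
\[
B(z,w)=\begin{pmatrix}z&C(w)\\-C(w)^*&\bar z\end{pmatrix}.
\]
Then $B^*B=\diag(|z|^2+CC^*,|z|^2+C^*C)$. The vanishing of the $\bar z^2$ term of $B^*yB$ gives $y_{12}=0$. The $(1,2)$ entry of $B^*yB$ is then $\bar z(y_{11}C-Cy_{22})$, and it must vanish. So $y_{11}=y_{22}$ commutes with $g_1+ig_2$. Being selfadjoint, it commutes with $g_1$ and $g_2$.

\smallskip
(c) Write $\bar z\beta=r+is$ with real forms $r$ and $s$. Put $\sigma=\diag(1,-1)$ and
\[
L=\begin{pmatrix}g_1&1\\1&g_2\end{pmatrix},\qquad
B(z,w)=\begin{pmatrix}z&0\\0&\bar z\end{pmatrix}+\begin{pmatrix}\beta(w)&0\\0&-\overline{\beta(w)}\end{pmatrix}L.
\]
For every block diagonal $y$,
\[
B^*yB=|z|^2y+r(\sigma yL+L\sigma y)+is(yL-Ly)+|\beta|^2LyL.
\]
Taking $y=1$ shows that $B^*B\in\cl V\otimes\cl B(\cl H^2)$. For $y=\Phi(x)$, the $\bar z^2$ term again forces $y_{12}=0$. Since $s\notin\cl V$, we get $yL=Ly$. Thus $y_{11}=y_{22}$ commutes with $g_1$ and $g_2$.

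\smallskip
(d) In suitable coordinates $(t_0,t_+,t_-)$ we have $\cl V=\spn\{t_0^2,\ t_+^2+t_-^2,\ t_+t_-\}$. Put $k_j=1+g_j$ and $d_j=(k_j^2-1)^{1/2}$. On $\cl H^3$ let
\[
X_+=\begin{pmatrix}k_1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
X_-=\begin{pmatrix}0&1&0\\1&0&0\\0&0&k_2\end{pmatrix},
\]
and let $D_+=\diag(0,0,d_2)$ and $D_-=\diag(d_1,0,0)$. Set $B=t_0B_0+t_+B_++t_-B_-$, where
\[
B_0=\begin{pmatrix}1_3\\0\end{pmatrix},\qquad B_\pm=\begin{pmatrix}iX_\pm\\D_\pm\end{pmatrix}.
\]
For selfadjoint $y\in M_6(\cl B(\cl H))$, the function $B^*yB$ lies in $\cl V\otimes\cl B(\cl H^3)$ precisely when
\[
\re(B_0^*yB_+)=0,\qquad\re(B_0^*yB_-)=0,\qquad B_+^*yB_+=B_-^*yB_-.
\]
These identities hold for $y=1$, because $B_\pm^*B_\pm=\diag(k_1^2,1,k_2^2)$. For $y=\Phi(x)$, the $(1,1)$ entry of the first says that $y_{11}$ commutes with $k_1$. The $(3,3)$ entry of the second says that $y_{33}$ commutes with $k_2$. The $(2,2)$ entry of the third says that $y_{33}=y_{11}$.

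\smallskip
(e) Take $B(t)=t_1+t_2e^{ig_1}+t_3e^{ig_2}$. Then $y=e^{-ig_j}ye^{ig_j}$ for $j=1,2$. Since $\|g_j\|<1$, the operator $y$ commutes with $g_1$ and $g_2$.
\end{proof}

\begin{theorem}\label{th_forms}
Let $\cl V\subseteq\cl P(\bb R^d)$ be a subspace that contains a positive definite form and satisfies
\[
q(e_1)=q(e_2)=\dots=q(e_d)\qquad\mbox{for all }q\in\cl V.
\]
If $d\geq4$, or if $d=3$ and $\dim\cl V\neq2$, then $\cl V$ detects WEP.
\end{theorem}

\begin{proof}
Let $F=\{q\in\cl V:q\geq0,\ q(e_1)=1\}$. This is a compact convex semialgebraic set, and it contains a positive definite form $q_0$. If $q$ is an extreme point of $F$, then
\begin{equation}\label{eq_ext}
\cl V^{\ker q}=\bb Rq.
\end{equation}
Indeed, if $q'\in\cl V$ factors through $\bb R^d/\ker q$, then $q\pm\epsilon(q'-q'(e_1)q)\in F$ for small $\epsilon$.

\smallskip
\noindent\emph{Step 1: extreme points of rank at least three.}
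Suppose that $F$ has an extreme point $q$ of rank $r\geq3$. Write $\bb R^d/\ker q=\bb C\oplus\bb R^{r-2}$ with $q=|z|^2+|w|^2$. By \eqref{eq_ext}, the space $\cl V^{\ker q}$ is of type (a) in Proposition \ref{p_models}, and Lemma \ref{l_perm}(1) applies. We may therefore assume that all extreme points of $F$ have rank $1$ or $2$.

\smallskip
\noindent\emph{Step 2: three independent forms of rank one.}
Suppose that $\ell_1^2,\ell_2^2,\ell_3^2\in F$ for linearly independent real functionals $\ell_i$, and let $N=\bigcap_i\ker\ell_i$. Then $\cl V^N$ contains the three dimensional space $\spn\{\ell_1^2,\ell_2^2,\ell_3^2\}$. Three of the vectors $e_j$ give a basis of $\bb R^d/N$. So $\cl V^N$ is contained in the four dimensional space of forms taking equal values on this basis. Thus $\cl V^N$ is of type (d) or (e), and we are done. We may therefore assume that $F$ does not contain three such forms.

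\smallskip
\noindent\emph{Step 3: a generic extreme point.}
The support function $\sigma(G)=\max_{q\in F}G(q)$, for $G\in\cl V^*$, is semialgebraic. Hence it is smooth on a dense open set \cite{BCR}. At a point $G$ of this set its gradient $q_G$ is the unique maximiser of $G$ on $F$, and so is an extreme point. The closed convex hull of the forms $q_G$ is $F$, which contains $q_0$. If all $q_G$ had rank one, we would be in the situation of Step 2.

There is therefore a nonempty open set on which $q_G$ has rank $2$ and the map $G\mapsto q_G$ has derivative of constant rank. After shrinking this set, its image is a submanifold $Z\subseteq F$, possibly a point. The tangent space $T_{q_G}Z$ is the range of the Hessian of $\sigma$ at $G$.

We claim that
\begin{equation}\label{eq_flat}
q\in Z,\quad R\in\cl V,\quad R|_{\ker q}=0\quad\Longrightarrow\quad R\in\bb Rq+T_qZ.
\end{equation}
Subtracting a multiple of $q$, we may assume that $R(e_1)=0$. Since $R$ vanishes on $\ker q$, we have $|R|\leq c\sqrt{qq_0}$ for some $c$. Hence $q+\epsilon R+c^2\epsilon^2q_0\geq0$ for all real $\epsilon$. Normalising, we obtain elements
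\[
p_\epsilon=q+\epsilon R+O(\epsilon^2)\in F.
\]
Write $q=q_G$. Since $\epsilon$ can have either sign, $G(R)=0$. Suppose that $R\notin T_qZ$, and choose $G'\in\cl V^*$ vanishing on $T_qZ$ with $G'(R)=1$. The Hessian of $\sigma$ vanishes in the direction $G'$, so
\[
\sigma(G+\delta G')=\sigma(G)+\delta G'(q)+o(\delta^2).
\]
On the other hand, there is $c'>0$ such that, for small $\delta$ and $\epsilon$,
\[
\sigma(G+\delta G')\geq(G+\delta G')(p_\epsilon)\geq\sigma(G)+\delta G'(q)+\delta\epsilon-c'\epsilon^2.
\]
The choice $\epsilon=\delta/(2c')$ gives a contradiction, and \eqref{eq_flat} follows.

Let $\widetilde Z$ be the set of real linear maps $b:\bb R^d\to\bb C$ with $|b|^2\in Z$. The map $b\mapsto|b|^2$ is a submersion from the surjective $b$ onto the positive semidefinite forms of rank $2$, and its fibres are copies of $O(2)$. Hence $\widetilde Z$ is a manifold, and
\[
T_{|b|^2}Z=\{\re(\bar b\beta):\beta\in T_b\widetilde Z\}.
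\]
Since $|b(e_j)|=1$, we may regard $\widetilde Z$ as a submanifold of the torus $\bb T^d$, with coordinates $b_j=b(e_j)$.

\smallskip
\noindent\emph{Step 4: rescaling.}
Fix $b\in\widetilde Z$ and put $W=\ker b$. Choose a splitting $\bb R^d=\bb C\oplus W$ with $z=b$, and let $S_k(z,w)=(z,kw)$. Using a basis of $\cl V$ adapted to the filtration by degree in $w$, we see that $\cl V\circ S_k$ converges to
\[
\widetilde{\cl V}=\cl V_0+\cl V_1+\cl V_2 .
\]
Here $\cl V_2$ consists of the restrictions to $W$ of the forms in $\cl V$. The space $\cl V_1$ consists of the mixed parts of the forms in $\cl V$ that vanish on $W$. The space $\cl V_0$ consists of the forms in $\cl V$ that depend on $z$ only. By \eqref{eq_ext} and \eqref{eq_flat},
\[
\cl V_0=\bb R|z|^2,\qquad\cl V_1=\{\re(\bar z\beta):\beta\in\cl T_b\},
\]
where $\cl T_b=\{\beta|_W:\beta\in T_b\widetilde Z\}$. Moreover,
\begin{equation}\label{eq_square}
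|\beta|^2\in\cl V_2\qquad\mbox{for all }\beta\in\cl T_b.
\end{equation}
To see this, take a curve $b(s)$ in $\widetilde Z$ through $b$, differentiate $|b(s)|^2\in\cl V$ twice at $s=0$, and restrict to $W$.

The space $\widetilde{\cl V}$ contains the positive definite form $|z|^2+q_0|_W$. By Lemma \ref{l_perm}(2), it suffices to show that $\widetilde{\cl V}$ detects WEP for some choice of $b$.

Suppose that $\cl T_b=0$. If $\cl V_2\neq\cl P(W)$, then $\widetilde{\cl V}$ is of type (a). If $\cl V_2=\cl P(W)$ and $d\geq4$, then it is of type (b). If $\cl V_2=\cl P(W)$ and $d=3$, then $\dim\cl V=\dim\widetilde{\cl V}=2$, which was excluded.

Suppose next that the real vector space $\cl T_b$ is not closed under multiplication by $i$. Then $\widetilde{\cl V}$ is of type (c), by \eqref{eq_square}.

\smallskip
\noindent\emph{Step 5: the remaining case does not occur.}
Suppose finally that $\cl T_b$ is a nonzero complex vector space for every $b\in\widetilde Z$. The tangent vector $ib\in T_b\widetilde Z$ vanishes on $W$, so $\dim\widetilde Z\geq3$.

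Let $\beta\in T_b\widetilde Z$. There is $\beta'\in T_b\widetilde Z$ such that $\beta'-i\beta$ vanishes on $W$. Thus $\beta'-i\beta=\mu b+\lambda\bar b$ for some $\mu,\lambda\in\bb C$. Tangency to $\bb T^d$ means that $\beta(e_j)=i\theta_jb_j$ and $\beta'(e_j)=i\theta'_jb_j$ with real $\theta_j,\theta_j'$. It follows that
\begin{equation}\label{eq_theta}
\theta_j=\re(\mu+\lambda\bar b_j^{\,2})\qquad(j=1,\dots,d).
\end{equation}

The group $GL_2^+(\bb R)$ acts real linearly on $\bb C$, and hence on $\bb T^d$ by
\[
g\cdot b=\big(gb_j/|gb_j|\big)_{j=1}^d .
\]
Real linear maps of $\bb C$ have the form $v\mapsto\mu v+\lambda\bar v$. So the vectors described by \eqref{eq_theta} are exactly the tangent vectors to the orbit of $b$. They form a space of dimension $\min(3,\nu)$, where $\nu$ is the number of distinct values among $b_1^2,\dots,b_d^2$. Since $\dim\widetilde Z\geq3$, we conclude that $\nu\geq3$ and that $T_b\widetilde Z$ equals the tangent space to the orbit, for every $b\in\widetilde Z$.

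Fix $b\in\widetilde Z$. The vector fields generating the action are tangent to $\widetilde Z$, so $g\cdot b\in\widetilde Z$ for $g$ near the identity. By analyticity, $|g\cdot b|^2\in\cl V$ for all $g$ in the connected group $GL_2^+(\bb R)$. Let $\omega\in\bb T$ satisfy $\re(\bar\omega b_j)\neq0$ for all $j$, and let $g$ tend to the singular map $v\mapsto\re(\bar\omega v)$. We obtain $\ell_\omega^2\in F$, where
\[
\ell_\omega(t)=\sum_j{\rm sgn}\big(\re(\bar\omega b_j)\big)\,t_j.
\]

Choose three indices for which the numbers $b_j^2$ are distinct. As $\omega$ runs through a half circle, the three corresponding signs change one at a time. Up to reordering the indices and changing their signs, we therefore see the patterns $(+,+,+)$, $(-,+,+)$ and $(-,-,+)$. These are linearly independent, which contradicts the assumption made at the end of Step 2.
\end{proof}

\section{Characterisations of WEP via Noncommutative Unit Balls}

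Let $K\subseteq\bb R^d$ be a symmetric convex body, and put
\[
\cl Q_K=\{q\in\cl P(\bb R^d):0\leq q(t)\leq1\mbox{ for all }t\in K^\circ\}.
\]
This is a compact convex set. Its positive definite elements correspond to the centred ellipsoids containing $K^\circ$.

\begin{definition}
A face $F$ of $\cl Q_K$ is a \emph{contact face} of $K$ if
\begin{enumerate}
\item there is a basis $t^1,\dots,t^d$ of $\bb R^d$, contained in $K^\circ$, such that $q(t^j)=1$ for all $q\in F$ and all $j$;
\item $F$ contains a positive definite form, but no proper face of $F$ does.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l_face}
Every symmetric convex body has a contact face. If $F$ is a contact face and $q\in\spn F$ is positive semidefinite, then $q\in q(t^1)F$.
\end{lemma}

\begin{proof}
By John's theorem \cite{J}, the centred ellipsoid of least volume containing $K^\circ$ touches it at $d$ linearly independent points $t^j$. The set $\{q\in\cl Q_K:q(t^j)=1\mbox{ for all }j\}$ is therefore a face containing a positive definite form. Among its faces with this property, one of least dimension is a contact face.

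Let $F$ be a contact face and $q\in\spn F$ positive semidefinite. If $q(t^1)=0$, then $q(t^j)=0$ for all $j$, so $q=0$. Otherwise we may assume that $q(t^1)=1$, so that $q$ lies in the affine hull of $F$. Join $q$ to a positive definite form in the relative interior of $F$. If $q\notin F$, this segment meets the relative boundary of $F$ in a positive definite form. That form lies in a proper face of $F$, which is impossible.
\end{proof}

\begin{proposition}\label{p_adm}
Let $F$ be a contact face of $K$. If $\cl A$ satisfies \eqref{eq_main}, then $\cl V=\spn F$ is $\cl A$-admissible.
\end{proposition}

\begin{proof}
Let $\pi$ and $B$ be as in Definition \ref{d_adm}, and put $u=B(t^1)^*B(t^1)$. For $\xi\in\cl H^n$, the form $q_\xi(t)=\|B(t)\xi\|^2$ belongs to $\cl V$. By Lemma \ref{l_face} it lies in $\langle u\xi,\xi\rangle F$. Thus $B(t)^*B(t)\leq u$ on $K^\circ$, with equality at each $t^j$. Consequently
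\[
\phi(1)=\begin{pmatrix}1&0\\0&u\end{pmatrix},\qquad
\phi(h(t))=\begin{pmatrix}0&B(t)\\B(t)^*&0\end{pmatrix}
\]
defines a completely positive map $\phi:NC(K)\to\cl B(\cl H^m\oplus\cl H^n)$. It commutes with $\tilde\pi=1_{m+n}\otimes\pi$. By \eqref{eq_main}, the map $\phi\cdot\tilde\pi$ is completely positive on $NC(K)\omin\cl A$. By Arveson's extension theorem it has a completely positive extension $\Psi$ to $NC(K)\omin\cl B(\cl H_0)$.

Since $K$ is symmetric, $h(t)\mapsto-h(t)$ defines an automorphism $\alpha$ of $NC(K)$. Let $S=1_m\oplus(-1_n)$. Then $S\phi(\alpha(\cdot))S=\phi$, so we may replace $\Psi$ by its average with $S\,\Psi((\alpha\otimes\id)(\cdot))\,S$. After this, $\Psi(1\otimes x)$ is block diagonal and $\Psi(h(t)\otimes x)$ is block off-diagonal. For selfadjoint $x$ we may thus write
\[
P_x(t):=\Psi\big((1-h(t))\otimes x\big)=\begin{pmatrix}\Phi(x)&-B_x(t)\\-B_x(t)^*&u_x\end{pmatrix},
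\]
where $B_x$ is linear in $t$ and $\Phi$ is a ucp extension of $1_m\otimes\pi$.

Let $0\leq x\leq1$. Then $0\leq P_x(t)\leq P_1(t)$ for $t\in K^\circ$. The operator $P_1(t^j)$ annihilates the column $\binom{B(t^j)}{1}$, and hence so does $P_x(t^j)$. In particular $B_x(t^j)=\Phi(x)B(t^j)$ for all $j$, and by linearity $B_x=\Phi(x)B$. Compressing $P_x(t)$ by the column $\binom{B(t)}{1}$ now gives
\[
B(t)^*\Phi(x)B(t)\leq u_x\qquad(t\in K^\circ),
\]
with equality at each $t^j$.

Fix $\xi$, and let $q'(t)=\langle\Phi(x)B(t)\xi,B(t)\xi\rangle$ and $q''=q_\xi-q'$. The last inequality, applied to $x$ and to $1-x$, shows that $q'\in q'(t^1)\cl Q_K$ and $q''\in q''(t^1)\cl Q_K$. Their sum lies in $q_\xi(t^1)F$, and $F$ is a face of $\cl Q_K$. Hence $q'\in\cl V$. By polarisation in $\xi$ and linearity in $x$, we have $B^*\Phi(x)B\in\cl V\otimes\cl B(\cl H^n)$ for all $x\in\cl B(\cl H_0)$.
\end{proof}

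\begin{theorem}\label{th_main}
Let $K\subseteq\bb R^d$ be a symmetric convex body. The following statements are equivalent for a unital C$^*$-algebra $\cl A$:
\begin{enumerate}
\item $NC(K)\omin\cl A=NC(K)\omax\cl A$;
\item whenever $1\otimes a_0+\sum_{j=1}^dh_j\otimes a_j$ is strongly positive in $NC(K)\omin M_k(\cl A)$, there are finitely many points $s^i\in K^\circ$ and positive elements $p_i\in M_k(\cl A)$ such that
\[
a_0=\sum_ip_i,\qquad a_j=\sum_is^i_j\,p_i\quad(j=1,\dots,d).
\]
\end{enumerate}
If $d\geq4$, or if $d=3$ and $K$ has a contact face that is not a line segment, then they are also equivalent to:
\begin{enumerate}
\item[(3)] $\cl A$ has WEP.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cl C$ be the convex cone generated by the elements $(1+h(s))\otimes p$, with $s\in K^\circ$ and $p\in M_k(\cl A)_+$. It is contained in the positive cone of $NC(K)\omax M_k(\cl A)$. A functional that is positive on $\cl C$ corresponds to a positive map from $NC(K)$ into the dual of $M_k(\cl A)$. This map is completely positive, so the functional is positive on the maximal tensor product. By the Hahn--Banach theorem, the closure of $\cl C$ is the positive cone of that tensor product.

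The cone $\cl C$ contains a neighbourhood of $1\otimes1$ in the selfadjoint part. Hence it contains the interior of its closure, which is the set of strongly positive elements of $NC(K)\omax M_k(\cl A)$. The equivalence of (1) and (2) follows.

Proposition \ref{p_easy} shows that (3) implies (1). Assume (1), and let $F$ be a contact face, which we take not to be a segment if $d=3$. The space $\cl V=\spn F$ has dimension $\dim F+1$, and it is $\cl A$-admissible by Proposition \ref{p_adm}. In the basis $t^1,\dots,t^d$ it satisfies the hypotheses of Theorem \ref{th_forms}. Therefore $\cl A$ has WEP.
\end{proof}

The following consequence may be compared with the theorem of Junge and Pisier \cite{JP} that the exactness constant of a maximal operator space tends to infinity with its dimension.

\begin{corollary}
Let $K\subseteq\bb R^d$ be a symmetric convex body with $d\geq4$. Then $NC(K)$ is not exact, and the function system $\spn\{1,t_1,\dots,t_d\}\subseteq C(K^\circ)$ fails the lifting property.
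\end{corollary}

\begin{proof}
The algebra $\cl A=C^*_r(\bb F_2)$ does not have WEP \cite{L}, but it is a quotient of a unital C$^*$-algebra $\cl B$ with WEP \cite{Ki}. If $NC(K)$ were exact, every strongly positive matrix over $NC(K)\omin\cl A$ would lift to a positive matrix over $NC(K)\omin\cl B=NC(K)\omax\cl B$. This would give \eqref{eq_main}, contrary to Theorem \ref{th_main}. The function system is the dual of $NC(K)$. A finite dimensional operator system has the lifting property if and only if its dual is exact \cite[Theorem 6.6]{Ka14}.
\end{proof}

\section{Dimension Three}

We first note some bodies to which Theorem \ref{th_main} applies.

\begin{corollary}\label{c_three}
Let $K\subseteq\bb R^3$ be the cube, the octahedron or a strictly convex symmetric body. Then a unital C$^*$-algebra has WEP if and only if it satisfies \eqref{eq_main}.
\end{corollary}

\begin{proof}
For the cube, $K^\circ$ is the convex hull of the vectors $\pm e_j$. The positive semidefinite forms with $q(e_1)=q(e_2)=q(e_3)=1$ make up a contact face of dimension $3$.

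For the octahedron, $K^\circ=[-1,1]^3$. The elements of $\cl Q_K$ equal to $1$ at all eight vertices are the convex combinations of $t_1^2,t_2^2,t_3^2$. They make up a contact face of dimension $2$.

If $K$ is strictly convex, then the norm with unit ball $K^\circ$ is differentiable away from $0$. Every $q$ in a contact face satisfies $q\leq\|\cdot\|^2$, with equality at each $t^j$. Hence the gradient of $q$ is prescribed on a basis, and the face is a single point.
\end{proof}

The case of the Euclidean ball gives a result that does not require symmetry.

\begin{corollary}\label{c_smooth}
Let $K\subseteq\bb R^d$, with $d\geq3$, be a convex body with $C^2$ boundary. Then a unital C$^*$-algebra has WEP if and only if it satisfies \eqref{eq_main}.
\end{corollary}

\begin{proof}
By Proposition \ref{p_easy}, we need only show that \eqref{eq_main} implies WEP. At a point of $K$ farthest from the origin, the second fundamental form is positive definite. In suitable affine coordinates $(s,r)\in\bb R^{d-1}\times\bb R$ centred there, $K$ is given locally by $r\geq|s|^2+o(|s|^2)$. Apply first the map $(s,r)\mapsto(ks,k^2r)$ and then the projective map $(s,r)\mapsto(2s,r-1)/(r+1)$. As $k\to\infty$, the resulting convex bodies converge to the Euclidean unit ball $D$. Thus for every $\epsilon>0$ there is a projective image $K'$ of $K$ with $D\subseteq K'\subseteq(1+\epsilon)D$.

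The projective map induces a complete order isomorphism between $NC(K)$ and $NC(K')$, possibly not unital. The positive cones of the two tensor products do not depend on the choice of order unit, so \eqref{eq_main} holds for $K'$. There are ucp maps $NC(D)\to NC(K')\to NC(D)$ whose composition sends $h_j$ to $h_j/(1+\epsilon)$. By functoriality, and letting $\epsilon\to0$, we see that \eqref{eq_main} holds for $D$. Now apply Theorem \ref{th_main} or Corollary \ref{c_three}.
\end{proof}

We finish by showing that the bound $d\geq4$ in Theorem \ref{th_main} is optimal.

\begin{proposition}\label{p_cone}
Let $K=\{(z,x)\in\bb C\times\bb R:|z|+|x|\leq1\}$. Then \eqref{eq_main} holds for every unital C$^*$-algebra $\cl A$.
\end{proposition}

\begin{proof}
Here $K^\circ$ is the cylinder $\{|z|\leq1,\ |x|\leq1\}$. Let $\phi:NC(K)\to\cl B(\cl H)$ be a ucp map commuting with a unital representation $\pi$ of $\cl A$. We must show that $\phi\cdot\pi$ is completely positive on $NC(K)\omin\cl A$. Put $T(t)=\phi(h(t))$ and $\cl M=\pi(\cl A)'$. Replacing $T$ by $rT$ and letting $r$ increase to $1$, we may assume that $\|T(t)\|<1$ on $K^\circ$.

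On the unit circle, $1-T(z,1)^2$ is a strictly positive trigonometric polynomial of degree at most $2$. By the operator Fej\'er--Riesz theorem \cite{DR}, it equals $D(z)^*D(z)$ for a unique polynomial $D$ of degree at most $2$ that is invertible on the closed disc and has $D(0)\geq0$. By uniqueness, $D$ is invariant under conjugation by the unitaries of $\pi(\cl A)$. So its coefficients lie in $\cl M$. The polynomial
\[
V(z)=\begin{pmatrix}zT(z,1)\\D(z)\end{pmatrix}=V_0+zV_1+z^2V_2\qquad(|z|=1)
\]
is isometry-valued, and hence $V_0^*V_2=0$. Let $p\in M_2(\cl M)$ be the range projection of $V_0$. Then $(p+\bar zp^\perp)V(z)$ is an isometry-valued polynomial of degree at most $1$. Repeating this step, we obtain a projection $p'\in M_2(\cl M)$ and an isometry $V'\in M_{2,1}(\cl M)$ with
\[
V(z)=(p+zp^\perp)(p'+zp'^\perp)V'.
\]

Define a real linear map $U$ by
\[
U(z,x)=\bar z\,pp'+x(pp'^\perp+p^\perp p')+z\,p^\perp p'^\perp .
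\]
For $|z|=1$, the operators $U(z,1)$ and $U(z,-1)=-U(-z,1)$ are unitary. Hence $U$ is contractive on $K^\circ$, and
\[
\psi(h(t))=\begin{pmatrix}0&U(t)\\U(t)^*&0\end{pmatrix}
\]
defines a ucp map $\psi$ from $NC(K)$ into $M_2(C^*(1,p,p'))$. A C$^*$-algebra generated by two projections is subhomogeneous, and therefore nuclear. It follows that $\psi\cdot(1_4\otimes\pi)$ is completely positive on $NC(K)\omin\cl A$.

With $V''=\binom10$, we have $T(t)=V''^*U(t)V'$ for $t=(z,1)$ and $|z|=1$. By linearity this holds for all $t$. Thus $\phi\cdot\pi$ is the compression of $\psi\cdot(1_4\otimes\pi)$ by the isometry $\frac1{\sqrt2}\binom{V''}{V'}$, which completes the proof.
\end{proof}

By Theorem \ref{th_main}, a symmetric body in $\bb R^3$ can fail to characterise WEP only if all of its contact faces are line segments. We have not determined which of these bodies do fail.

\begin{question}
Is every symmetric convex body in $\bb R^3$ that fails to characterise WEP the convex hull of two concentric ellipses, one of which may degenerate to a segment?
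\end{question}

\end{document}
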